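# A short proof of regularised Gaussian hypercontractivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bez, Nakamura and Tsuji sharpened forward and reverse Gaussian hypercontractivity for semi-log-subharmonic and semi-log-concave inputs. We show that, after completing a square, their theorem is the classical inequality *at a different exponent*, followed by a comparison of two Lebesgue norms of the input. Both ingredients have short proofs, which we include. The argument treats all cases together and removes several hypotheses.

## 1. The theorem

For $t>0$ let $\gamma_t(x)=(2\pi t)^{-n/2}e^{-|x|^2/2t}$ on $\mathbb R^n$, and put $\gamma=\gamma_1$. For positive $g$ and $r\neq0$, write
$$
H_tg=g*\gamma_t,\qquad P_sg(x)=H_{1-e^{-2s}}g(e^{-s}x),\qquad \|g\|_{r,t}=\Big(\int g^r\,d\gamma_t\Big)^{1/r}.
$$
Thus $H_t$ is the heat semigroup, with $H_0$ the identity, and $P_s$ is the Ornstein–Uhlenbeck semigroup. Integrals may be infinite, and negative powers interchange $0$ and $\infty$. We write $p'=p/(p-1)$.

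Let $\beta>0$. Call a continuous integrable function $v:\mathbb R^n\to(0,\infty)$ **$\beta$-admissible** if one of the following holds:

- $\beta>1$ and $\log(v/\gamma_\beta)$ is subharmonic;
- $\beta<1$ and $\log(v/\gamma_\beta)$ is concave;
- $\beta=1$.

For twice differentiable $v$, the first two conditions are $\Delta\log v\ge-n/\beta$ and $\nabla^2\log v\le-\beta^{-1}\mathrm{id}$. In [BNT] they are called $\beta$-semi-log-subharmonicity and $\beta$-semi-log-concavity.

**Theorem 1.** *Let $s,\beta>0$ and $p,q\in\mathbb R\setminus\{0,1\}$ satisfy*
$$
\frac{q-1}{p-1}=e^{2s},\qquad \beta_s:=1+(\beta-1)\frac qp e^{-2s}>0,
$$
*and put $C=\beta^{n/(2p')}\beta_s^{-n/(2q')}$. For every $\beta$-admissible $v$,*
$$
\big\|P_s[(v/\gamma)^{1/p}]\big\|_{L^q(\gamma)}\le C\Big(\int v\,dx\Big)^{1/p}\qquad\text{if }1<p<q, \tag{1}
$$
*and the reverse inequality holds if $q<p<1$. In both cases equality holds for $v=\gamma_\beta$.*

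This contains all of the main theorem of Bez, Nakamura and Tsuji [BNT, Theorem 1.3]. Their assumption $v\in L^2(\gamma_\beta^{-1})$ implies $v\in L^1(dx)$ by Cauchy–Schwarz. If $p>1$, then $\frac qpe^{-2s}=1-\frac{1-e^{-2s}}p\in(0,1)$, so $\beta_s>0$ automatically. Their reverse inequality assumes $(\beta-1)pq>0$, which gives $\beta_s>1$.

### Previous work

The case $\beta=1$ is due to Nelson [N] and Borell [Bo]. The only previous proof of the full theorem of [BNT] that I know is the original one, which evolves $v$ by a Fokker–Planck equation. It requires:

- preservation of both hypotheses along the flow, using Prékopa–Leindler in the concave case (their Lemma 3.2);
- regularity and decay estimates for the flow (Lemma 3.3);
- a long computation of the interaction of that flow with $P_s$ (Proposition 4.1, Lemmas 4.2 and 4.3);
- a sequence of integrations by parts to cancel the remainders (Section 4.2).

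More recently, Ammari [A] obtained a regularised hypercontractivity inequality from a regularised Brascamp–Lieb theorem, proved using an anisotropic form of Caffarelli's contraction theorem; see also Milman [M]. That Brascamp–Lieb theorem assumes Hessian bounds and positive exponents. Theorem 1 also involves a Laplacian bound and negative exponents.

### What is new

The main contribution is the proof. Define
$$
R(a)=\frac{\|v\|_{L^a(dx)}}{\|\gamma_\beta\|_{L^a(dx)}}\quad(a>0),\qquad\qquad \alpha=\frac{\beta_s}{1+(\beta-1)e^{-2s}}. \tag{2}
$$
The observation is that (1) factors as
$$
\big\|P_s[(v/\gamma)^{1/p}]\big\|_{L^q(\gamma)}\ \le\ C\,R(\alpha)^{1/p}\ \le\ C\,R(1)^{1/p},
$$
with both inequalities reversed when $p<1$. The first step is the classical inequality with $p$ replaced by $p\alpha$, and needs no assumption on the shape of $v$. The second is the monotonicity of $R$.

The hypothesis is therefore used only once, on $v$ itself, and never has to be propagated along a flow. None of the four steps listed above is needed, and neither is optimal transport. Sections 2–4 give the whole proof, including the classical inequality, using only calculus, Jensen, Cauchy–Schwarz and the sub-mean value property.

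The proof also removes the differentiability assumption, the weighted $L^2$ assumption, and the restriction $(\beta-1)pq>0$. The remaining condition $\beta_s>0$ says exactly that $P_s[(\gamma_\beta/\gamma)^{1/p}]$ is finite.

Section 5 is not needed for Theorem 1. It recovers the two companion theorems of [BNT] and gives a negative answer to their question about semi-log-superharmonic inputs in (1).

## 2. The classical inequality

The following is the Nelson–Borell inequality, rescaled. A reader who knows it can go straight to Section 3. The proof is a standard semigroup interpolation, essentially that of [ABB+] written for the heat equation.

**Lemma 2.** *Let $A,B>0$ and $q,r\ne0$ satisfy $r(A+B)=qA+B$. For every continuous $g>0$,*
$$
\|H_Bg\|_{q,A}\le\|g\|_{r,A+B}\qquad\text{if }q>1,
$$
*and the reverse inequality holds if $q<1$.*

*Proof.* Suppose first that $g$ lies between two positive constants. Replacing $g$ by $H_\delta g$ and letting $\delta\to0$, we may also assume that $g$ is smooth with bounded derivatives. Put $T=A+B$ and, for $0\le t\le1$,
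$$
g_t=\big(H_{tT}(g^r)\big)^{1/r},\qquad G_t=H_{(1-t)B}\,g_t,\qquad \Phi(t)=H_{(1-t)A}(G_t^q)(0).
$$
Then $\Phi(0)^{1/q}=\|H_Bg\|_{q,A}$ and $\Phi(1)^{1/q}=\|g\|_{r,T}$. From $2\partial_tH_t=\Delta H_t$ and $T(r-1)=A(q-1)$ we obtain, in turn,
$$
\begin{aligned}
2\partial_tg_t&=T\Delta g_t+A(q-1)\frac{|\nabla g_t|^2}{g_t},\\
2\partial_tG_t&=A\Delta G_t+A(q-1)H_{(1-t)B}\Big(\frac{|\nabla g_t|^2}{g_t}\Big),\\
2\Phi'(t)&=Aq(q-1)\int G_t^{q-1}\Big[H_{(1-t)B}\Big(\frac{|\nabla g_t|^2}{g_t}\Big)-\frac{|\nabla G_t|^2}{G_t}\Big]\,d\gamma_{(1-t)A}.
\end{aligned}
$$
Since $\nabla G_t=H_{(1-t)B}\nabla g_t$, the bracket is nonnegative by Cauchy–Schwarz. So $\Phi^{1/q}$ is nondecreasing if $q>1$ and nonincreasing if $q<1$, as required.

For general $g$, apply this to $f_k=\min\{k,\max\{g,1/k\}\}$, which lies between $1$ and $g$. As $k\to\infty$, we have $\|f_k\|_{r,T}\to\|g\|_{r,T}$ and $H_Bf_k\to H_Bg$ pointwise. This follows from dominated convergence when the limiting integral is finite, and from Fatou's lemma otherwise. If $q>1$ or $q<0$, conclude by applying Fatou's lemma to $\int(H_Bf_k)^q\,d\gamma_A\le\|f_k\|_{r,T}^q$. If $0<q<1$, conclude from $(H_Bf_k)^q\le(H_Bg)^q+k^{-q}$. ∎

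## 3. Monotonicity of $R$

Let $v>0$ be continuous and put $u=v/\gamma_\beta$. Since $\gamma_\beta^a/\int\gamma_\beta^a=\gamma_{\beta/a}$, the ratio in (2) satisfies
$$
R(a)=\|u\|_{a,\beta/a}=\|u(\cdot/\sqrt a)\|_{a,\beta}. \tag{3}
$$

**Lemma 3.**

1. *If $\log u$ is concave, then $R$ is nondecreasing.*
2. *If $\log u$ is subharmonic, then $R$ is nonincreasing.*

*Proof.* Fix $0<a<b$.

*Part 1.* The function $\log u$ lies below an affine function, so $v$ tends to $0$ at infinity and attains its maximum. Translating $v$ does not change $R$, by (2), and preserves the concavity of $\log v+|x|^2/2\beta$. We may thus assume that the maximum is at $0$. For $0<t\le1$,
$$
\log\frac{u(x)}{u(0)}\le\frac1t\log\frac{u(tx)}{u(0)}\le\frac{t|x|^2}{2\beta}.
$$
Letting $t\to0$ shows that $u$ is also maximal at $0$. Being log-concave, $u$ is then nonincreasing along each ray from $0$. This and Jensen's inequality give
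$$
R(a)=\|u(\cdot/\sqrt a)\|_{a,\beta}\le\|u(\cdot/\sqrt b)\|_{a,\beta}\le\|u(\cdot/\sqrt b)\|_{b,\beta}=R(b).
$$

*Part 2.* Define $A,B>0$ by $A=\beta/b$ and $A+B=\beta/a$. For small $\varepsilon>0$, the exponents $r=a/\varepsilon$ and $q=b/\varepsilon-B/A>1$ satisfy the relation in Lemma 2. The function $u^\varepsilon=e^{\varepsilon\log u}$ is subharmonic by Jensen's inequality, so averaging over spheres gives $u^\varepsilon\le H_B(u^\varepsilon)$. Hence
$$
\|u\|_{\varepsilon q,A}\le\|H_B(u^\varepsilon)\|_{q,A}^{1/\varepsilon}\le\|u^\varepsilon\|_{r,A+B}^{1/\varepsilon}=R(a).
$$
As $\varepsilon\to0$ we have $\varepsilon q\to b$, and Fatou's lemma gives $R(b)\le R(a)$. ∎

Part 2 is the strong hypercontractivity of Graczyk, Kemp and Loeb [GKL], which extends work of Janson [J]. The idea of deducing it from Nelson's inequality by taking powers comes from those works. The comparison of $R(a)$ with $R(1)$ also follows from majorisation theorems proved by optimal transport, due to Melbourne and Roberto [MR] in the concave case and to De Philippis and Shenfeld [DS] in the subharmonic case.

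## 4. Proof of Theorem 1

**Step 1: complete the square.** Put
$$
\rho=e^{-s},\qquad \tau=1-\rho^2,\qquad c=\frac1p\Big(1-\frac1\beta\Big),\qquad \kappa=1-c\tau .
$$
The relation between $p$ and $q$ reads $q\rho^2=p-\tau$. Consequently
$$
\beta_s=\beta-\frac{(\beta-1)\tau}p=\beta\kappa,\qquad\quad 1-\frac{qc\rho^2}\kappa=\frac{1-cp}\kappa=\frac1{\beta_s}. \tag{4}
$$
In particular $\kappa>0$. Set
$$
A=\frac{\beta\rho^2}\kappa,\qquad B=\frac\tau\kappa,\qquad g=u^{1/p}=(v/\gamma_\beta)^{1/p}.
$$
We have $(v/\gamma)^{1/p}(y)=\beta^{-n/(2p)}e^{c|y|^2/2}g(y)$ and
$$
c|y|^2-\frac{|y-\rho x|^2}\tau=\frac{c\rho^2}\kappa|x|^2-\frac1B\Big|y-\frac{\rho x}\kappa\Big|^2 .
$$
Integrating against the kernel $\gamma_\tau(y-\rho x)$ of $P_s$ therefore gives
$$
P_s[(v/\gamma)^{1/p}](x)=\beta^{-n/(2p)}\kappa^{-n/2}\,e^{c\rho^2|x|^2/(2\kappa)}\,H_Bg(\rho x/\kappa).
$$
Now take the $L^q(\gamma)$ norm. By (4), $e^{qc\rho^2|x|^2/(2\kappa)}\gamma=\beta_s^{n/2}\gamma_{\beta_s}$, and the map $x\mapsto\rho x/\kappa$ carries the measure $\gamma_{\beta_s}$ to $\gamma_A$. Since $\beta^{-n/(2p)}\kappa^{-n/2}\beta_s^{n/(2q)}=C$, we obtain the identity
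$$
\big\|P_s[(v/\gamma)^{1/p}]\big\|_{L^q(\gamma)}=C\,\|H_Bg\|_{q,A}. \tag{5}
$$
Taking $g=1$ gives the equality statement for $v=\gamma_\beta$.

**Step 2: apply the classical inequality.** By (2) and (4),
$$
A+B=\frac{\beta\rho^2+\tau}\kappa=\frac\beta\alpha,\qquad\quad qA+B=\frac{\beta(p-\tau)+\tau}\kappa=p\beta .
$$
So Lemma 2 applies with $r=p\alpha$. By (3), $\|g\|_{p\alpha,\beta/\alpha}=R(\alpha)^{1/p}$. Thus (5) is at most $C\,R(\alpha)^{1/p}$ if $1<p<q$, and at least $C\,R(\alpha)^{1/p}$ if $q<p<1$.

**Step 3: replace $\alpha$ by $1$.** From (2),
$$
\alpha-1=\frac{\rho^2}{\beta\rho^2+\tau}\,(\beta-1)\,\frac{q-p}p .
$$
If $\beta=1$, then $\alpha=1$. Otherwise Lemma 3 says that $R$ is nonincreasing when $\beta>1$ and nondecreasing when $\beta<1$. In either case, $R(\alpha)-R(1)$ is zero or has the sign of $(p-q)/p$. Hence $R(\alpha)^{1/p}-R(1)^{1/p}$ is zero or has the sign of $p-q$. Since $R(1)=\int v\,dx$, both inequalities follow. ∎

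## 5. Complements

### 5.1 The logarithmic Sobolev and Talagrand deficits

For a positive $C^1$ probability density $v$ with finite second moment, put
$$
D=\int v\log\frac v\gamma\,dx,\qquad I=\int v\,\Big|\nabla\log\frac v\gamma\Big|^2dx,\qquad W=W_2(v,\gamma),
$$
where $W_2$ is the quadratic Wasserstein distance. In this subsection we quote the classical inequalities of Talagrand [T] and Gross [G]: for every such $v$,
$$
\tfrac12W^2\le D\le\tfrac12I. \tag{6}
$$

**Corollary 4.** *If in addition $v$ is $\beta$-admissible, then*
$$
D+\frac n2\Big(\log\beta-1+\frac1\beta\Big)\le\frac12I,\qquad\quad \frac12W^2+n\Big(\sqrt\beta-1-\frac12\log\beta\Big)\le D.
$$

This contains [BNT, Theorems 1.4 and 1.5], with the normalisation $\int v=1$. For $\beta>1$, their Theorem 1.5 assumes the stronger condition $0\ge\nabla^2\log v\ge-\beta^{-1}\mathrm{id}$.

*Proof.* By (6) we may assume $D<\infty$ and $\beta\ne1$. Then $h(v)=-\int v\log v$ is finite. Define $\sigma>0$ by $h(v)=h(\gamma_{\sigma^2})$. Let $m=\int|x|^2v$ and $J=\int|\nabla v|^2/v$, and let $M$ be the supremum of $\mathbb E\langle X,Z\rangle$ over couplings of $X\sim v$ and $Z\sim\gamma$. Then
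$$
D=\frac{m-n}2-n\log\sigma,\qquad I=J-2n+m,\qquad W^2=m+n-2M.
$$
The middle identity uses $\int x\cdot\nabla v=-n$ when $J<\infty$; otherwise both sides are infinite.

Replacing $X$ by $X/\sigma$ changes $(\sigma,J,M)$ to $(1,\sigma^2J,M/\sigma)$. So (6), applied to $X/\sigma$, gives $J\ge n/\sigma^2$ and $M\ge n\sigma$. That is,
$$
\frac12I-D\ge\frac n2\big(\log\sigma^2-1+\sigma^{-2}\big),\qquad D-\frac12W^2\ge n(\sigma-1-\log\sigma). \tag{7}
$$
These are the known dimensional forms of (6); see for instance [BGG]. Both right-hand sides decrease for $\sigma\le1$ and increase for $\sigma\ge1$. It therefore suffices to show that $\sigma^2\ge\beta$ if $\beta>1$, and $\sigma^2\le\beta$ if $\beta<1$.

Take $a>0$ on the same side of $1$ as $\beta$. Lemma 3 gives $R(a)\le R(1)=1$. Together with Jensen's inequality, this yields
$$
(1-a)h(v)\le\log\int v^a\le\log\int\gamma_\beta^a .
$$
Divide by $|1-a|$ and let $a\to1$. We get $h(v)\ge h(\gamma_\beta)$ if $\beta>1$, and $h(v)\le h(\gamma_\beta)$ if $\beta<1$. ∎

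Gaussians maximise entropy at fixed variance, so $\operatorname{tr}\operatorname{cov}(v)\le n\beta$ also implies $\sigma^2\le\beta$. For $\beta<1$, (7) therefore gives both conclusions under this condition in place of admissibility. This includes the small-covariance Talagrand estimate asked for by Shenfeld in [BNT, Section 1.4].

### 5.2 Concavity cannot be weakened to superharmonicity

In [BNT, Sections 1.3 and 1.4] it is asked whether, for $\beta<1$, the condition $\Delta\log v\le-n/\beta$ suffices for (1).

**Proposition 5.** *Let $0<\beta<1$, $1<p<q$ and $q-1=e^{2s}(p-1)$. For all large $n$, there is a Gaussian density $v\in L^2(\gamma_\beta^{-1})$ on $\mathbb R^n$ with $\Delta\log v=-n/\beta$ for which (1) fails.*

*Proof.* Let $v$ be the product of centred one-dimensional Gaussian densities with variances $1/z_1,\dots,1/z_n$. Put $\theta=(1-e^{-2s})/p\in(0,1)$, so that $1/p'=(1-\theta)/q'$. By the equality statement of Theorem 1 in dimension one, the logarithm of the left side of (1) is $\sum_{i=1}^n\varphi(z_i)$, where
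$$
\varphi(z)=\frac1{2q'}\big(\theta\log z-\log(\theta z+1-\theta)\big).
$$
The logarithm of the right side is $n\varphi(z_0)$, where $z_0=1/\beta>1$.

Now $\varphi'(z_0)<0$, while $\varphi(z)=O(\log z)$ as $z\to\infty$. We can thus fix $L>0$ such that
$$
\delta:=\varphi(z_0+L)-\varphi(z_0)-L\varphi'(z_0)>0 .
$$
Take $z_1=z_0+L$ and $z_2=\dots=z_n=z_0-L/(n-1)$. Then $\Delta\log v=-n/\beta$. For large $n$, every $z_i$ exceeds $z_0/2$, so $v\in L^2(\gamma_\beta^{-1})$. Finally, $\sum_{i=1}^n\varphi(z_i)-n\varphi(z_0)\to\delta>0$ as $n\to\infty$. ∎
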